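\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Ss}{\mathbb S}
\newcommand{\id}{{\rm id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\F}{\mathcal F}
\newcommand{\hM}{\widehat M}
\newcommand{\hF}{\widehat{\mathcal F}}

\begin{document}

\title{On rigid foliations and the Hausdorff condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every finite $r\ge1$, a smooth foliation of positive codimension on a compact connected manifold is $C^r$-rigid if and only if it is compact Hausdorff and its generic leaf has vanishing first cohomology. We then show that this fails for $r=\infty$, even among compact foliations, by constructing a rigid compact foliation which is not Hausdorff.
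\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\F$ be a smooth foliation of positive codimension on a compact connected manifold $M$ without boundary. We call $\F$ {\bf compact} if all its leaves are compact, and {\bf compact Hausdorff} if in addition the leaf space is Hausdorff. In the latter case there is a {\bf generic leaf} $L_0$, the common diffeomorphism type of the leaves with trivial holonomy. For $1\le r\le\infty$, we call $\F$ {\bf $C^r$-rigid} if each 1-parameter deformation of class $C^r$ is induced, for small times, by an isotopy of class $C^r$.

\smallskip

Del Hoyo and Fernandes \cite{dhf} proved that a compact Hausdorff foliation is $C^\infty$-rigid exactly when $H^1(L_0)=0$, with real coefficients. Here we ask whether being compact Hausdorff, which is a hypothesis of their theorem, is in fact a consequence of rigidity. In every finite class of differentiability it is, and we obtain a complete classification.

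\begin{theorem}\label{thm:finite}
Let $\F$ be any smooth foliation of positive codimension on a compact connected manifold, and let $1\le r<\infty$. Then $\F$ is $C^r$-rigid if and only if it is compact Hausdorff and $H^1(L_0)=0$.
\end{theorem}

For $r=\infty$ there are well-known rigid foliations with hyperbolic holonomy \cite{gs,en,ks}, and there are infinitesimally rigid Lie foliations with dense leaves \cite{gz}. All of these have non-compact leaves. The natural statement to hope for is therefore that a {\em compact} foliation is $C^\infty$-rigid if and only if it is Hausdorff and $H^1(L_0)=0$. Our second theorem disproves it.

\begin{theorem}\label{thm:smooth}
There is a real analytic foliation $\F$ on a compact connected manifold $M$ such that:
\begin{enumerate}[(i)]
\item $\F$ is compact but not Hausdorff, and its leaves with trivial holonomy are all diffeomorphic to a manifold $L_0$ with finite fundamental group;
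\item $\F$ is $C^\infty$-rigid;
\item the lift of $\F$ to a certain double cover of $M$ satisfies (i) with the same $L_0$, and is not $C^\infty$-rigid.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:finite} holds precisely for finite $r$. Moreover, by (iii), no condition on the generic leaf can characterize $C^\infty$-rigidity among compact foliations. To our knowledge, $\F$ is the first rigid compact foliation that is not Hausdorff. Its dimension is large, and we have not tried to reduce it.

\smallskip

The ``if'' part of Theorem \ref{thm:finite} is essentially classical: it is a version with parameters of the stability theorems of Langevin--Rosenberg \cite{lr}, Epstein--Rosenberg \cite{er} and Hamilton (see \cite[A.2]{m}). The new part is that rigidity forces the foliation to be compact Hausdorff. We prove it by {\bf stretching the holonomy} slowly along a long leaf, in a way reminiscent of the distortion arguments of \cite{bcw}. The resulting deformations are non-trivial as families, although each of their members is smoothly conjugate to $\F$.

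\smallskip

Compact non-Hausdorff foliations of compact manifolds were discovered by Sullivan, and an analytic example is due to Thurston \cite{s}. Vogt \cite{v} studied how this phenomenon relates to the first cohomology of the leaves. We start from a quaternionic version of Thurston's example and make it move along unipotent subgroups of an arithmetic quotient. Rigidity is proved with a {\bf KAM iteration} on jets along the set of leaves with infinite holonomy. The use of KAM for higher rank actions goes back to Damjanovi\'c--Katok \cite{dk}, and the idea of combining approximate solutions which are smooth in different directions is due to Wang \cite{w}.

\section{Some preliminaries}

A {\bf $C^r$ deformation} of $\F$ is a foliation of $M\times I$, with $I$ an open interval around $0$, locally defined by $C^r$ submersions of the form $(x,t)\mapsto(\eta_t(x),t)$, and inducing $\F$ at $t=0$. We write $\F_t$ for the foliation induced at time $t$. The deformation is {\bf trivial} if, over a smaller interval $J$, there is a $C^r$ diffeomorphism $(x,t)\mapsto(\phi_t(x),t)$ with $\phi_0=\id$ and $\phi_t(\F)=\F_t$. So $\F$ is $C^r$-rigid when all its $C^r$ deformations are trivial. For $r=\infty$ this is the notion used in \cite{dhf}.

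We will use the following classical results.
\begin{itemize}
\item The leaves with trivial holonomy are dense \cite{emt}.
\item A compact foliation on $M$ is Hausdorff if and only if the volumes of its leaves are bounded. In that case each leaf has a saturated neighborhood of the form $(L_0\times T)/H$, where $T\subset\R^q$ is a ball and $H$ is a finite group, acting freely on $L_0$ and orthogonally on $T$ \cite{e}.
\item A compact leaf $L$ of a $C^1$ foliation with $H^1(L)=0$ and trivial linear holonomy has trivial holonomy \cite{t}.
\end{itemize}

We need the classical rigidity theorem in a relative form, so we recall its proof.

\begin{proposition}(cf. \cite{lr,er,dhf})\label{prop:relative}
Let $\F$ be compact Hausdorff with $H^1(L_0)=0$, and let $1\le r\le\infty$. Every $C^r$ deformation of $\F$ is trivial. The isotopy can be chosen to be the identity on each leaf of $\F$ that is a leaf of all the $\F_t$.
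\end{proposition}

\begin{proof}
Lift the deformation to $L_0\times T\times I$, for a local model as above. The linear holonomy of a leaf $L_0\times y\times 0$ takes values in the matrices $\left[\begin{smallmatrix}1&v\\0&1\end{smallmatrix}\right]$, so it is trivial because $H^1(L_0)=0$. By Thurston's theorem the holonomy is trivial too. Hence, for $y$ in a given compact subset of $T$ and $t$ small, the leaf through $(x,y,t)$ is the graph of a map $L_0\to T$. Let $p(x,y,t)$ be the mean of this map for an $H$-invariant density on $L_0$. Then $p$ is $C^r$, equivariant and constant on leaves, and $p(x,y,0)=y$.

Given an $H$-invariant, compactly supported function $\chi$ on $T$, the formula
$$(x,y,t)\mapsto\big(x,\;y+\chi(y)(p(x,y,t)-y),\;t\big)$$
defines a $C^r$ isotopy of $M$ for small $t$. It makes the deformation constant over any given compact subset of the interior of $\{\chi=1\}$. It is the identity on each leaf along which the deformation was already constant. Finitely many such steps cover $M$.
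\end{proof}

\begin{example}(cf. \cite{dhf})\label{ex:H1}
Let $\F$ be compact Hausdorff, and let $\omega$ be a closed non-exact 1-form on $L_0$. In a product neighborhood $L_0\times T$ of a generic leaf, take $W=\chi\,\partial/\partial y_1$, with $\chi\neq0$ compactly supported in $T$. The vectors $v+t\,\omega(v)W$, $v\in TL_0$, define a smooth deformation having non-compact leaves for all $t\ne0$. So $\F$ is not $C^r$-rigid for any $r$.
\end{example}

From now on $M$ carries a Riemannian metric.

\begin{lemma}\label{lem:long}
Suppose that $\F$ is not compact Hausdorff. For every $\eps>0$ there are a leaf $L$ with trivial holonomy, points $x_0,x_1\in L$ and a function $f\in C_c^\infty(L)$ such that $f(x_0)=0$, $f(x_1)=1$ and $|\d f|\le\eps$.
\end{lemma}

\begin{proof}
The leaves are complete, so it suffices to show that those with trivial holonomy have unbounded diameters. Otherwise their volumes are bounded by some $v$. Any finite family of disjoint discs in a leaf lifts to all nearby leaves, with almost the same volume. By density, every leaf then has volume at most $v$. So every leaf is compact, and $\F$ is Hausdorff.
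\end{proof}

\section{Proof of the first main theorem}

Fix $1\le r<\infty$ and a finite foliated atlas whose charts extend to neighborhoods of their closures. We write $\eta$ for the transverse coordinate of a chart.

Let $\eps\le 1,L,x_0,x_1,f$ be as in Lemma \ref{lem:long}. Choose a connected, relatively compact open set $B\subset L$ containing $x_0$ and the closures of all plaques that meet the support of $f$. Since $L$ has trivial holonomy, there is an embedded tube $B\times T\subset M$, with coordinates $(x,y)$, such that $\F$ is given by $y={\rm const}$ and the discs $x\times T$ are orthogonal to $B=B\times0$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. For small $\delta>0$ put $\ell=e^{-1/\delta}$ and
$$a(y,t)=t^{r-1}\chi\big(\delta\log|(y,t)|\big),\qquad W_t=a(y,t)\sum_i y_i\frac{\partial}{\partial y_i}.$$
The function $a$ is smooth and vanishes for $|(y,t)|\ge\ell$. Define diffeomorphisms of $M$, supported in the tube, by
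$$\psi_t(x,y)=\big(x,\exp(f(x)W_t)(y)\big).$$

\begin{lemma}\label{lem:small}
For $\delta$ small enough, $\psi_t(\F)$ has in each chart a smooth first integral $\eta_t$, equal to $\eta$ for $|t|\ge\ell$, such that $\eta_t-\eta$ has $C^r$ norm at most $C\eps$ jointly in space and time. The constant $C$ depends only on $r$, the metric and the atlas.
\end{lemma}

\begin{proof}
In a given chart, $\psi_t$ is supported in thin disjoint slabs around finitely many plaques $P\subset B$. On such a slab $\eta=h(y)$, for a local diffeomorphism $h$, and we may assume $h(0)=0$. Pick $x_P\in P$ and set
$$\eta_t=\exp(c\,h_*W_t)(\eta),\qquad c=f(x_P)-f(x).$$
This is constant on the leaves of $\psi_t(\F)$, and it extends by $\eta$ outside the slabs. Also $|c|\le C\eps$ on a thin enough slab.

Linear maps preserve the Euler vector field, so $h_*W_t=a\cdot(\eta+O(|\eta|^2))$. With $z=(\eta,t)$, a derivative of order $1\le k\le r$ of the cut-off factor in $a$ is $O(\delta|z|^{-k})$, while the remaining factor vanishes to order $r$ at $z=0$. Hence, as $\delta\to0$, all derivatives of $h_*W_t$ of order at most $r$ tend uniformly to zero, except for
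$$\partial_t^{r-1}\partial_\eta(h_*W_t)=(r-1)!\,\chi\cdot\id+o(1).$$
So the $C^r$ norm of $h_*W_t$ is at most a universal constant, whatever $h$ is.

Now differentiate $\eta_t-\eta$ at most $r$ times. The terms in which $c$ is not differentiated are bounded by $C|c|$. Each of the other terms contains a derivative of $h_*W_t$ of order less than $r$, and so it tends to zero with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Proposition \ref{prop:relative} and Example \ref{ex:H1}, it remains to construct a non-trivial $C^r$ deformation when $\F$ is not compact Hausdorff.

Carry out the construction above for $\eps=1/n$, $n=1,2,\dots$, and add an index $n$ to the notation when needed. Write the transverse Riemannian density in the $n$-th tube as $e^{m_n(x,y)}|\d y|$. Choose a path $\gamma_n$ in $B_n$ from $x_0$ to $x_1$, and $\rho_n>0$ such that the closed $\rho_n$-neighborhood of $\gamma_n$ in $M$ lies in the tube. Let $K_n$ be the $C^r$ norm of $m_n$ on this neighborhood. All these data are independent of $\delta_n$. We take $\delta_n$ so small that Lemma \ref{lem:small} applies, that the intervals $[t_n-\ell_n,t_n+\ell_n]$, with $t_n=1/n$, are disjoint, and that
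$$\ell_n/\rho_n\to0,\qquad \ell_nK_n\to0.$$
Put $\F_t=\psi^n_{t-t_n}(\F)$ on the $n$-th interval, and $\F_t=\F$ for all other $t$. By Lemma \ref{lem:small} the first integrals glue to $C^r$ functions, so this is a $C^r$ deformation.

Suppose that $\phi_t$ trivializes it. The map $R(x,t,t')=\phi_{t'}\phi_t^{-1}(x)$ is $C^r$. For small $t,t'$, let $\Lambda(x,t,t')$ be the logarithm of the absolute value of the determinant of the block of $\d_xR$ normal to $\F$. This is a $C^{r-1}$ function, independent of $n$.

Take $n$ large, $t'=t_n+\ell_n$ and $t\in[t_n,t']$. Since $\F_{t'}=\F$, the map $R(\cdot,t,t')\circ\psi^n_{t-t_n}$ preserves $\F$. It moves the points of $\gamma_n$ by $O(\ell_n)$, so it keeps them in the tube. The $y$-derivative of its $y$-component is therefore constant along $\gamma_n$. On the other hand, $\psi^n_{t-t_n}$ fixes $x\in B_n$ and multiplies the normal space at $x$ by $e^{f(x)a(0,t-t_n)}$. Comparing normal Jacobians at $x_1$ and $x_0$ gives
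\begin{multline*}
a(0,t-t_n)=\Lambda(x_0,t,t')-\Lambda(x_1,t,t')\\
+m_n(R(x_1,t,t'))-m_n(R(x_0,t,t'))-m_n(x_1)+m_n(x_0).
\end{multline*}
Apply $\partial_t^{r-1}$, and subtract the values at $t=t_n$ and $t=t'$. The left side gives $(r-1)!$. The terms in $\Lambda$ give $o(1)$, by uniform continuity of $\partial_t^{r-1}\Lambda$. The terms in $m_n$ give $O(\ell_nK_n)$, because $R$ is $C^r$. For large $n$ this is a contradiction.
\end{proof}

\section{A compact non-Hausdorff foliation}\label{sec:example}

We first construct a homogeneous space. Let $n=613$ and $\mathbb L=\Q(\sqrt[4]2)$. Let $\mathcal H=\Hh_\Q\otimes\mathbb L$, where $\Hh_\Q$ denotes the rational Hamilton quaternions, and let $*$ be the involution of $\mathcal H$ combining quaternionic conjugation with $\sqrt[4]2\mapsto-\sqrt[4]2$. Let $\mathbf S$ be the special unitary group of the form $v^*w$ on $\mathcal H^n$, regarded as an algebraic group over $\Q$. It acts on the unipotent group $\mathbf N$ with Lie algebra $\mathcal H^n\oplus\im\Hh_\Q$, where the second summand is central and
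$$[v,w]=\im\operatorname{Tr}_{\mathbb L/\Q}(v^*w).$$
Let $G$ be the group of real points of $\mathbf S\ltimes\mathbf N^3$.

The involution exchanges the two real places of $\mathbb L$ and is positive at the complex place. So $\mathbf S(\R)=S\times SU(2n)$ with $S=SL(n,\Hh)$. In particular $\mathbf S$ is anisotropic over $\Q$, and arithmetic subgroups of $G$ are cocompact \cite[Thm 4.12]{pr}. The Lie algebra of $G$ is
$$\mathfrak g=\mathfrak s\oplus V\oplus Z\oplus\mathfrak c,\qquad V=V_1\oplus V_2\oplus V_3,\qquad Z=Z_1\oplus Z_2\oplus Z_3.$$
Here $Z_j=\im\Hh$ is central, and $\mathfrak c$ is the contribution of the complex place, which commutes with $\mathfrak s\oplus V\oplus Z$. Each $\mathfrak s\oplus V_j\oplus Z_j$ is the Lie algebra of quaternionic matrices
$$\begin{bmatrix}0&y'&z\\0&A&y\\0&0&0\end{bmatrix},\qquad A\in\mathfrak s,\quad (y,y')\in V_j,$$
with $z$ taken modulo $\R$.

\smallskip

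Next we define a family of subalgebras. Split the coordinates as
$$\R^n=\R\oplus\bigoplus_{j=1}^3\bigoplus_{i=0}^{40}E_{ji},\qquad E_{j0}=\R^4,\qquad E_{ji}=\R e_{ji}\oplus\R^4\quad(i\ge1).$$
We call the first summand the {\bf spare coordinate}. For $u\in\R^4$ write $D=|u|^2$. Let $P_j(u)$ be the real block diagonal matrix equal to
$$uu^T\ \text{ on }E_{j0},\qquad \begin{bmatrix}D&u^T\\0&0\end{bmatrix}\ \text{ on }E_{ji}\quad(i\ge1),$$
and to zero on the other blocks. Regarding $u$ as a vector of $E_{j0}$, set
$$\widehat P_j=\begin{bmatrix}0&u^T&1\\0&P_j&u\\0&0&0\end{bmatrix},\qquad w_{j,\xi}(u)=\xi\widehat P_j\in\mathfrak s\oplus V_j\oplus Z_j\qquad(\xi\in\im\Hh).$$
One checks that $\widehat P_j^2=D\widehat P_j$. Hence $[w_{j,\xi},w_{j,\xi'}]=D\,w_{j,[\xi,\xi']}$, while elements with different $j$ commute. So the $w_{j,\xi}(u)$ span a subalgebra $\mathfrak h_u$, which projects isomorphically onto $Z$, and $\mathfrak h_0=Z$.

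For $u\neq0$ this subalgebra is compact. Indeed, let $P_j^\circ$ be the orthogonal projection onto the span of $u\in E_{j0}$ and the $e_{ji}$. The elements $\xi P_j^\circ$ generate a subgroup $K_\vartheta\cong Sp(1)^3$ of $S$, which depends only on $\vartheta=u/|u|$. Let $v(u)$ have components $(y,y')=(-u,u^T)$ in the block $E_{j0}$ of each $V_j$, and $\left[\begin{smallmatrix}0&-u^T\\0&0\end{smallmatrix}\right]$ on each $E_{ji}$, $i\ge1$. Matrix multiplication gives
\begin{equation}\label{eq:conj}
w_{j,\xi}(u)=D\cdot{\rm Ad}_{g(u)}(\xi P_j^\circ),\qquad g(u)=\exp(v(u)/D).
\end{equation}

The family $\mathfrak h_u$ is preserved by the finite group $\Phi\subset{\rm Aut}(G)\times O(4)$ generated by the following maps, all defined over $\Q$:
\begin{enumerate}[(a)]
\item conjugation of all quaternions by one of the 24 Hurwitz units;
\item the change of sign on one block $E_{ji}$, composed when $i=0$ with $-1$ on the $j$-th copy of $\mathcal H^n$;
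\item permutations of the index $j$;
\item the change of sign of one coordinate $u_a$, together with the $a$-th coordinate of every summand $\R^4$ of $\R^n$.
\end{enumerate}
The maps (a), (b), (c) fix $u$. Choose a torsion-free, $\Phi$-invariant arithmetic subgroup $\Gamma\subset G$, and embed $\Phi$ in a special unitary group $\Sigma$.

Let $u:\Ss^4\to\R^4$ be the projection that forgets the last coordinate, and put
$$\hM=\Gamma\backslash G\times\Sigma\times\Ss^4,\qquad Y=\{u=0\}\subset\hM.$$
Let $\hF$ be the analytic foliation spanned by $T\Sigma$ and the left-invariant vector fields $w_{j,\xi}(u)$. The group $\Phi$ preserves $\hF$, and it acts freely, since we let it act on $\Sigma$ by left translations. We define
$$(M,\F)=(\hM,\hF)/\Phi.$$

\begin{proposition}\label{prop:example}
The foliation $\F$ satisfies (i) and (iii) of Theorem \ref{thm:smooth}.
\end{proposition}

\begin{proof}
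By \eqref{eq:conj}, the leaves of $\hF$ outside $Y$ are the orbits of a free action of $Sp(1)^3\times\Sigma$, so they are simply connected and form a fibration. The leaves in $Y$ are copies of $\mathbb T\times\Sigma$, where $\mathbb T=Z/(\Gamma\cap Z)$ is a 9-torus. Their holonomy is infinite, for otherwise Reeb stability would give nearby leaves infinite fundamental group. Since $\hM\setminus Y$ is connected, (i) follows.

Let $\Phi'\subset\Phi$ be the subgroup of index two that fixes $u_1$. The double cover $\hM/\Phi'\to M$ is injective on the leaves with $u_1\ne0$, so it has the same $L_0$. In every block $E_{ji}$, $i\ge1$, of $P_j$, replace the entry $u^T$ by $u^T+(t,0,0,0)$. The identity $\widehat P_j^2=D\widehat P_j$ persists, so we get a $\Phi'$-invariant deformation. For $t\ne0$ and $u=0$ the new subalgebra generates a group $\R^9$, whose non-trivial elements project non-trivially to $S$ and trivially to $SU(2n)$. No such element is conjugate into $\Gamma$, because $\mathbf S(\Q)$ injects into $SU(2n)$. So the leaves in $Y$ become non-compact, and the deformation is not trivial.
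\end{proof}

\section{The cohomological computation}

We identify the normal bundle of $\hF$ with the $\Phi$-invariant complement
$$\nu=(\mathfrak s\oplus V\oplus\mathfrak c)\oplus T\Ss^4.$$
The {\bf deformation complex} consists of the leafwise forms with values in $\nu$, with the differential $\d$ of the Bott connection \cite{h}. Let $C^\bullet$ be the complex of Taylor series along $Y$ of $\Phi$-invariant such forms, depending smoothly on an extra parameter $t\in\Ss^1$. Near $Y$ we use the frames given by the $w_{j,\xi}$, left-invariant vector fields and the $\partial/\partial u_a$. The coefficients are then power series in $u$ over $C^\infty(\Ss^1\times\Gamma\backslash G\times\Sigma)$, one for each of the two components of $Y$.

We introduce {\bf weights}. Grade $\mathfrak g$ by the sum of two derivations. The first is $0$ on $\mathfrak s\oplus\mathfrak{su}(2n)$, $1$ on the copies of $\mathcal H^n\otimes\R$, and $2$ on $Z$. The second is the action on $\mathfrak s\oplus V$ of the diagonal matrix that projects onto the span of all the $e_{ji}$. Give weight $1$ to $u_a$ and $-1$ to $\partial/\partial u_a$, and weight $0$ to the coefficient functions and to the leafwise coframe. Then the frame of $\nu$ has weights between $-1$ and $2$, and each $w_{j,\xi}$ is homogeneous of weight $2$.

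Let $\alpha$ run over the nine pairs $(j,\xi)$ with $\xi\in\{\mathbf i,\mathbf j,\mathbf k\}$, and write
$$w_\alpha=Z_\alpha+\ell_\alpha+(\text{quadratic in }u),\qquad \ell_\alpha=\sum_{a=1}^4u_aX_{\alpha a}.$$
The 36 elements $X_{\alpha a}$ form a basis of an abelian subalgebra $\mathfrak a\subset\mathfrak g/Z$. The differential splits as $\d=\d_0+\d_1+\d_2$, where $\d_k$ raises the weight by $k$. Here $\d_0$ is the de Rham differential along $\mathbb T\times\Sigma$, and $\d_1$ is the Koszul differential of the operators $\ell_\alpha$ acting on the coefficient functions. All other terms belong to $\d_2$.

Let $B=\Gamma\backslash G/Z$. Restricting forms to the span of the $w_\alpha$ and averaging over $\mathbb T\times\Sigma$ is a chain projection, and so is the further average over $B$. This gives a direct sum of complexes
$$C=C^{(0)}\oplus C^{(1)}\oplus C^{(2)}.$$
The summand $C^{(0)}$ is the kernel of the first projection. The other two consist of forms in the $w_\alpha$-directions whose coefficients are functions on $\Ss^1\times B$. These have mean zero on $B$ for $C^{(1)}$, and are constant on $B$ for $C^{(2)}$. On $C^{(k)}$ we have $\d_{k'}=0$ for $k'<k$, so $\d_k$ is the leading part of $\d$.

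\begin{lemma}\label{lem:constant}
Every closed 1-form in $C^{(2)}$ is exact.
\end{lemma}

\begin{proof}
Let $\beta$ be closed. We may assume it homogeneous, and we write $\beta_{j,\xi}=\beta(w_{j,\xi})$. The cocycle equation says, in particular, that
$$[w_{j,\xi},\beta_{j,\xi'}]-[w_{j,\xi'},\beta_{j,\xi}]-D\beta_{j,[\xi,\xi']}\in\mathfrak h_u.$$
So $\beta$ has no component in $\mathfrak c$. By invariance under (a), it has no component in $T\Ss^4$, and $\beta_{j,\xi}$ is $\xi$ times an element with real entries, independent of $\xi$. By (b), the only possible components are the diagonal blocks of $\mathfrak s$ and the block $E_{j'0}$ of each $V_{j'}$. The spare coordinate and the components with $j'\neq j$ commute with $w_{j,\xi}$, so they vanish by the cocycle equation.

Thus $\beta_{j,\xi}=\xi\dot P$, where $\dot P$ is a real matrix with zero corner, with entries $\dot y,\dot y'\in\R^4$ and diagonal blocks $\dot P_i$ on the $E_{ji}$. By (c) these do not depend on $j$, which we omit. The cocycle equation becomes
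\begin{equation}\label{eq:cocycle}
\widehat P\dot P+\dot P\widehat P-D\dot P=\dot D\,\widehat P,\qquad \dot D=u^T\dot y+\dot y'u.
\end{equation}
The coboundary of a real block diagonal matrix $A$ and a vector field $b$ on $\R^4$ is $[\widehat P,A]-b(\widehat P)$. The trace of $A$ is no constraint, since it can be corrected on the spare coordinate.

By (d), both $\dot y_a$ and $\dot y'_a$ are $u_a$ times a polynomial which is even in each variable. Take $A={\rm diag}(\lambda_a)$ on $E_{j0}$ and $b=\sum\mu_au_a\,\partial/\partial u_a$, with $\lambda_a,\mu_a$ even. This coboundary has $\dot y_a=-(\lambda_a+\mu_a)u_a$ and $\dot y'_a=(\lambda_a-\mu_a)u_a$. So we may assume $\dot y=\dot y'=0$, and then $\dot D=0$. Now \eqref{eq:cocycle} gives $\dot P_0u=0$, $u^T\dot P_0=0$ and $D\dot P_0=uu^T\dot P_0+\dot P_0uu^T=0$.

For $i\ge1$ write $\dot P_i=\left[\begin{smallmatrix}p&q^T\\c&E\end{smallmatrix}\right]$. Equation \eqref{eq:cocycle} gives $cu^T=DE$ and $Dp+u^Tc=0$. As $D$ is irreducible, $c=Dc'$, $E=c'u^T$ and $p=-u^Tc'$ for a polynomial vector $c'$. By (d), $q^T=u^TA'$ for a diagonal polynomial matrix $A'$. Therefore $\dot P_i$ is the coboundary of $A=\left[\begin{smallmatrix}0&0\\-c'&A'\end{smallmatrix}\right]$ on $E_{ji}$. Averaging the primitive over $\Phi$ finishes the proof.
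\end{proof}

To treat $C^{(1)}$ we use the unitary representation of $G/Z$ on the space $L^2_0(B)$ of complex functions with mean zero. By the spectral theorem, the commuting operators $X_{\alpha a}$ act as multiplication by $\sqrt{-1}\,\zeta_{\alpha a}$, where $\zeta=(\zeta_\alpha)\in(\R^4)^9$. We write $\|\cdot\|_l$ for $C^l$ norms, and we put
$$\mu(\zeta)=(1+|\zeta|)\sum_{\alpha\ne\gamma}|\zeta_\alpha\wedge\zeta_\gamma|^{-1}.$$

\begin{lemma}\label{lem:hardy}
The spectral measure is absolutely continuous. There are $a$ and $C$ such that $\|\mu(\zeta)f\|_{L^2}\le C\|f\|_a$ for all smooth $f\in L_0^2(B)$.
\end{lemma}

\begin{proof}
First we check that $L^2_0(B)$ has no $S$-invariant vectors. By Mautner's lemma, an $S$-invariant function is also $V$-invariant. So it is a function on the quotient of $G$ by the normal subgroup with Lie algebra $\mathfrak s\oplus V\oplus Z$, and it is invariant under the image of $\Gamma$. This image is dense, since $\Z[\sqrt[4]2]$ is dense in $\mathbb C$ at the complex place and, by Borel density, arithmetic subgroups of $\mathbf S$ are dense in $SU(2n)$. So the function is constant.

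By the Howe--Moore theorem, no non-compact closed subgroup of $S$ has invariant vectors. A unitary representation of $SL(2,\R)\ltimes\R^2$ without $\R^2$-invariant vectors is tempered on $SL(2,\R)$ \cite[Ch.~V, Thm 3.3.1]{ht}. Hence $L^2_0(B)$ is tempered on every conjugate of the standard $SL(2,\R)\subset S$. It is then tempered on any product of commuting such subgroups, since the irreducible representations of the product are tensor products (cf. \cite{oh}). Matrix coefficients of smooth vectors in a tempered representation are bounded by Harish-Chandra's function $\Xi$ times Sobolev norms of a fixed order \cite{chh,sun}. On $SL(2,\R)$ we have $\Xi(g)\le C\|g\|^{-1}\log(2+\|g\|)$.

An element $x\in\mathfrak a$ is given by three vectors $q_j\in(\im\Hh)^4$. Choose $j$ with $|q_j|$ maximal. On each of the 40 blocks $E_{ji}$, $i\geq 1$, the element $\exp x$ acts as $\left[\begin{smallmatrix}1&q_j^T\\0&1\end{smallmatrix}\right]$. After conjugation by an element of the compact group $Sp(4)$, this is the matrix $\left[\begin{smallmatrix}1&|q_j|\\0&1\end{smallmatrix}\right]$ of a standard $SL(2,\R)$. The remaining factor of $\exp x$ commutes with the resulting group $SL(2,\R)^{40}$, so it preserves Sobolev norms along this group. Therefore, for some $a_0$,
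$$|\langle\exp(x)f,f\rangle|\le C(1+|x|)^{-39}\|f\|_{a_0}^2.$$
This is integrable on $\mathfrak a\cong\R^{36}$, so the spectral measure of $f$ has a density bounded by $C\|f\|^2_{a_0}$. Applying this to $(1-\sum X_{\alpha a}^2)^pf$ improves the bound to $C_p(1+|\zeta|)^{-4p}\|f\|^2_{a_0+2p}$.

Finally, $|\zeta_\alpha\wedge\zeta_\gamma|=|\zeta_\alpha||\zeta_\gamma^\perp|$, where $\zeta_\alpha\in\R^4$ and the component $\zeta_\gamma^\perp$ of $\zeta_\gamma$ orthogonal to $\zeta_\alpha$ ranges over a copy of $\R^3$. So $\mu^2(1+|\zeta|)^{-4p}$ is integrable for large $p$.
\end{proof}

We can now solve the linearized equation. The norm of a homogeneous form is the largest norm of its finitely many coefficient functions.

\begin{proposition}\label{prop:linear}
Fix $k\in\{0,1,2\}$ and a weight $m$. There are constants $a$ and $C_l$ with the following property. For every 1-form $\beta\in C^{(k)}$ of weight $m$ and every $N\ge2$, there is a 0-form $X\in C^{(k)}$ of weight $m-k$ such that
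\begin{align}
\|X\|_l&\le C_lN^{l+a}\|\beta\|_a &&(l\ge0),\label{eq:lin1}\\
\|\beta-\d_kX\|_0&\le C_lN^a\big(\|\d_k\beta\|_a+N^{-l}\|\beta\|_l\big)&&(l\ge a).\label{eq:lin2}
\end{align}
Moreover, if $\d_k\beta=0$, then $\beta$ has an exact smooth $\d_k$-primitive in $C^{(k)}$ of weight $m-k$.
\end{proposition}

\begin{proof}
We may average over $\Phi$ at the end, so we do not insist on invariance of the primitives. The integer $a$ may grow from line to line.

Fix a basis $\{W\}$ of the Lie algebra of $\Ss^1\times G\times\Sigma$ such that, for each $W$, there is an $\alpha$ for which $W$ commutes modulo $Z$ with $X_{\alpha1},\dots,X_{\alpha4}$. Such a basis exists. Indeed, $\mathfrak s\oplus V$ is spanned by elements involving only the spare coordinate and blocks $E_{ji}$ with at most two values of $j$, and we can take $\alpha$ with the third value.

We claim that there are 0-forms $f$ and $f_W$, of the right weight and summand but only with $L^2$ coefficients, such that
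\begin{equation}\label{eq:rough}
\|\beta-\d_kf\|_{L^2}+\|f-f_W\|_{L^2}\le C\|\d_k\beta\|_a,\qquad \|W^lf_W\|_{L^2}\le C_l\|\beta\|_{l+a}\quad(l\ge0),
\end{equation}
and $\|f\|_{L^2}\le C\|\beta\|_a$.

For $k=0$, note that $H^1(\Sigma)=H^2(\Sigma)=0$, so the forms of degree at most two in $C^{(0)}$ have no harmonic part along $\mathbb T\times\Sigma$. The Hodge homotopy $h$ of this compact group is a convolution with an integrable kernel, and $\beta=\d_0h\beta+h\d_0\beta$. Take $f=f_W=h\beta$.

For $k=2$, each weight space is finite dimensional for fixed $t$. Lemma \ref{lem:constant} then provides such a homotopy in degree one, independent of $t$.

For $k=1$, work with one component in $\nu$ at a time. Then $\beta$ is a family of nine homogeneous polynomials $\beta_\alpha$ in $u$, and $\d_1\beta$ is the family
$$\epsilon_{\alpha\gamma}=\ell_\alpha\beta_\gamma-\ell_\gamma\beta_\alpha.$$
In spectral terms, $\ell_\alpha$ is multiplication by the linear form $\sqrt{-1}\,\langle\zeta_\alpha,u\rangle$. Let $\pi_\alpha$ be the orthogonal projection of $\R^4$ onto the kernel of this form, and define
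$$r_\alpha=\beta_\alpha\circ\pi_\alpha,\qquad f_\alpha=(\beta_\alpha-r_\alpha)/\ell_\alpha.$$
On polynomials of a fixed degree, multiplication by a non-zero linear form is bounded below by a constant times the norm of that form. We have
$$\epsilon_{\alpha\gamma}\circ\pi_\alpha=-(\ell_\gamma\circ\pi_\alpha)\,r_\alpha,\qquad
\ell_\alpha\ell_\gamma(f_\gamma-f_\alpha)=\epsilon_{\alpha\gamma}-\ell_\alpha r_\gamma+\ell_\gamma r_\alpha,$$
and $|\ell_\gamma\circ\pi_\alpha|=|\zeta_\alpha\wedge\zeta_\gamma|/|\zeta_\alpha|$. It follows that, for almost every $\zeta$,
$$|f_\alpha|\le C\mu\,|\beta_\alpha|,\qquad |r_\alpha|+(1+|\zeta|)\,|f_\gamma-f_\alpha|\le C\mu\,|\epsilon_{\alpha\gamma}|\quad(\alpha\neq\gamma).$$
Let $f$ be any one of the $f_\alpha$, and let $f_W=f_\alpha$ for the index $\alpha$ attached to $W$. The operator $\beta_\alpha\mapsto f_\alpha$ is a function of $\zeta_\alpha$ alone, so it commutes with the flow of $W$. Lemma \ref{lem:hardy} now gives the claim, after taking real parts.

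If $\d_k\beta=0$, then $\d_kf=\beta$ and $f=f_W$ for all $W$. So $W^lf\in L^2$ for all $W$ and $l$, and $f$ is smooth by elliptic regularity.

In general we smooth $f$. Let $\varphi$ be a real Schwartz function whose Fourier transform is $1$ near $0$, and let $\chi$ be a cut-off equal to $1$ near $0$, with small support. Put
$$S_N^W=\int N\varphi(N\sigma)\chi(\sigma)\exp(\sigma W)\,\d\sigma,\qquad X=\Big(\prod_WS_N^W\Big)f.$$
The product is a convolution, acting on the coefficients, whose kernel has derivatives of order $l$ of size $O(N^l)$ in $L^1$. It preserves the three summands, and $\|X\|_{H^l}\le C_lN^l\|f\|_{L^2}$. This gives \eqref{eq:lin1}.

The operators $S_N^W$ are uniformly bounded on $L^2$, and
$$\|(1-S^W_N)f_W\|_{L^2}\le C_lN^{-l}\big(\|f_W\|_{L^2}+\|W^lf_W\|_{L^2}\big).$$
Telescoping the product and using \eqref{eq:rough}, we obtain
$$\|f-X\|_{L^2}\le C\sum_W\|(1-S_N^W)f\|_{L^2}\le C\|\d_k\beta\|_a+C_lN^{-l}\|\beta\|_{l+a}.$$
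So $g=\beta-\d_kX$ satisfies the same bound in $H^{-1}$, and also $\|g\|_{H^l}\le C_lN^{l+1}\|\beta\|_{l+a}$. Choose $p$ with $H^p\subset C^0$. Splitting $g$ at frequency $N^2$ gives, for $l\ge p$,
$$\|g\|_0\le C_l\big(N^{2p+2}\|g\|_{H^{-1}}+N^{2p-2l}\|g\|_{H^l}\big),$$
and \eqref{eq:lin2} follows.
\end{proof}

\section{Proof of the second main theorem}

A smooth deformation of $\F$ is the same as a $\Phi$-invariant smooth deformation $\hF_t$ of $\hF$. We replace $t$ by $\tau\sin t$, where $t\in\Ss^1$ and $\tau>0$ is small. This does not affect triviality. The deformation is then the graph of a $\nu$-valued leafwise 1-form $\beta$ on $\Ss^1\times\hM$, with $\|\beta\|_l\le C_l\tau$ for every $l$.

The projection onto $\nu$ along the graph of $\beta$ is affine in $\beta$. Applying it to Lie brackets gives two formulas. The first expresses integrability, and the second describes the pull-back by the flow of a section $X$ of $\nu$:
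\begin{equation}\label{eq:MC}
\d\beta=Q(\beta),\qquad \frac{\d}{\d\sigma}\beta=-\d X+R(\beta,X).
\end{equation}
Here $Q$ is a sum of quadratic and cubic terms in $\beta$. The operator $R$ is linear in $X$, and is a sum of linear and quadratic terms in $\beta$. Every term has smooth coefficients and contains at most one derivative.

A form of weight $\ge m$ vanishes along $Y$ to order $\ge m-2$, and a form vanishing to order $\ge m$ has weight $\ge m-1$. Hence:
\begin{equation}\label{eq:rule}
\text{a term with two arguments of weights $\ge m$ and $\ge m'$ has weight $\ge m+m'-6$.}
\end{equation}
We write $\beta_m=\sum_k\beta_m^{(k)}$, $m\ge-1$, for the homogeneous components of the Taylor series of $\beta$. All diffeomorphisms below are $\Phi$-equivariant and preserve $t$.

\begin{proposition}\label{prop:KAM}
If $\tau$ is small, a smooth diffeomorphism of $\Ss^1\times\hM$ transforms $\beta$ into a form with $\beta_m=0$ for all $m\le8$.
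\end{proposition}

\begin{proof}
Take $a$ as in Proposition \ref{prop:linear}, valid for all $m\le8$, and put $b=a+20$. Write
$$\beta=\beta_L+\beta_H,\qquad \beta_L=\sum_{m\le8}\beta_m,\qquad e_m=\|\beta_m\|_0,\qquad e=\sum_{m\le8}e_m.$$

{\em One step.} Given $N$, apply Proposition \ref{prop:linear} to each $\beta_m^{(k)}$ with $m\le 8$, obtaining $X_m^{(k)}$. Let $X$ be their sum, multiplied by a fixed cut-off function of $|u|$ equal to $1$ near $Y$. Let $\beta'$ be the pull-back of $\beta$ by $\exp X$. Assume that $\|\beta\|_b$ and $\|X\|_b$ are smaller than a suitable fixed constant. We claim that there is $c\ge b$ such that, for all large $l$ and with $\rho=N^{-l}\|\beta\|_l$,
\begin{gather}
\|X\|_p\le C_pN^{p+a}\|\beta_L\|_a,\qquad \|\beta_L\|_{a+1}\le C_lN^c(e+\rho),\label{eq:step1}\\
e'_m\le C_lN^c\Big((e+\rho)^2+\rho+\sum_{m'<m}e_{m'}\Big)\qquad(m\le8).\label{eq:step2}
\end{gather}
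The first inequality is \eqref{eq:lin1}. The second follows from $\|\beta_m\|_l\le C_l\|\beta\|_{l+9}$ and interpolation, which give $\|\beta_m\|_{a+1}\le C_lN^c(e_m+\rho)$ for each $m\le 8$.

To prove \eqref{eq:step2}, consider the component of $\d\beta=Q(\beta)$ of weight $m+k\le10$ in $C^{(k)}$. The left side is $\d_k\beta_m^{(k)}$ plus terms involving only $\beta_{m'}$ with $m'<m$. By \eqref{eq:rule}, the terms of $Q$ with two arguments $\beta_H$ have weight $\ge12$ and do not contribute. A term with arguments $\beta_H$ and $\beta_{m'}$ has weight $\ge m'+3$, so it contributes only if $m'<m$. The other terms are at least quadratic in $\beta_L$. Thus
$$\|\d_k\beta_m^{(k)}\|_a\le C\Big(\|\beta_L\|_{a+1}^2+\sum_{m'<m}\|\beta_{m'}\|_{a+1}\Big).$$
By \eqref{eq:lin2}, $\|\beta^{(k)}_m-\d_kX^{(k)}_m\|_0$ is then bounded by the right side of \eqref{eq:step2}.

Next, Taylor's formula and \eqref{eq:MC} give
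$$\beta'=\beta-\d X+R(\beta,X)+O(\|X\|_b^2)\qquad\text{in the $C^9$ norm.}$$
In weight $m$, the form $\d X$ consists of the $\d_kX_m^{(k)}$ and of terms involving $X^{(k)}_{m'}$ with $m'<m$. A term of $R$ with arguments $\beta_H$ and $X_{m'}^{(k)}$ has weight at least $9+(m'-2)-6=m'+1$, so again it contributes only if $m'<m$. The other terms of $R$ contain both $\beta_L$ and $X$. Estimating each $X_{m'}^{(k)}$ by \eqref{eq:lin1}, we get \eqref{eq:step2}, after enlarging $c$.

{\em Iteration.} Let $N_{s+1}=N_s^{51/50}$. Starting from $\beta^0=\beta$, the step with $N=N_s$ produces $X^s$ and $\beta^{s+1}$. Consider the conditions
$$A_s(P):\ \ e^s_m\le N_s^{-P(20-m)}\ \ (-1\le m\le 8),\qquad\quad B_s:\ \ \|\beta^s_L\|_a\le N_s^{-a-b-2}.$$
All constants below are independent of $s$, of large $N_0$ and of small $\tau$.

Suppose that $B_{s'}$ holds for all $s'<s$. Then $\|X^{s'}\|_p\le C_pN_{s'}^{p-b-2}$ for all $p$. The form $\beta^s$ is the pull-back of $\beta^0$ by $\psi_s=\exp X^0\circ\dots\circ\exp X^{s-1}$, which is the flow of a time-dependent vector field. The standard tame estimates for flows and compositions give
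$$\|\beta^s\|_b\le C(\tau+N_0^{-1}),\qquad \|\beta^s\|_l\le C_l\Big(1+\sum_{s'<s}\|X^{s'}\|_{l+1}\Big)\le C_l'N_s^{50l/51}.$$
So at step $s$ we have $\rho\le C'_lN_s^{-l/51}$ for every $l$.

Put $P_0=2c+40$. If $N_0$ is large, $A_s(P_0)$ implies $B_s$ by \eqref{eq:step1}, and then the step can be performed. If $P\ge P_0$ and $A_s(P)$ holds, then \eqref{eq:step2}, with $l$ large in terms of $P$, gives
$$e_m^{s+1}\le C_PN_s^{c-P(21-m)}.$$
For $-1\le m\le8$ we have
$$P(21-m)-\tfrac{51}{50}(P+1)(20-m)\ge\tfrac{29}{50}P-22\ge c+1.$$
Hence $A_s(P)$ implies $A_{s+1}(P+1)$ as soon as $N_s\ge C_P$.

Choose $N_0\ge C_{P_0}$ large, and then $\tau$ so small that $A_0(P_0)$ holds. By induction on $s$, the conditions $A_s(P_0)$ and $B_s$ hold for all $s$. By induction on $P$, each $A_s(P)$ holds for all large $s$. Now \eqref{eq:step1} shows that $\sum_s\|X^s\|_p<\infty$ for every $p$. So $\psi_s$ converges in $C^\infty$ to a diffeomorphism, and the limit of $\beta^s$ has $\beta_L=0$.
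\end{proof}

\begin{proposition}\label{prop:flat}
Every $\Phi$-invariant smooth deformation of $\hF$ is equivalent, through an equivariant isotopy, to one which agrees with $\hF$ to infinite order along $Y$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:KAM} we may start with $\beta$ of weight $\ge m$, where $m\ge9$. Then $Q(\beta)$ has weight $\ge2m-6>m+2$, so $\d_k\beta_m^{(k)}=0$ for each $k$. Let $X$ be the sum of the exact primitives given by Proposition \ref{prop:linear}. It has weight $\ge m-2$, so by \eqref{eq:rule} the map $R(\cdot,X)$ strictly raises weights. By \eqref{eq:MC}, the pull-back of $\beta$ by $\exp X$ has weight $\ge m+1$.

We repeat this for $m=9,10,\dots$ The $m$-th vector field vanishes along $Y$ to order $\ge m-4$. Cutting it off close enough to $Y$ makes its $C^{m-5}$ norm as small as we wish, without changing its Taylor series. So we can arrange that the compositions converge in $C^\infty$ to a diffeomorphism.

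Altogether we get a smooth family $\phi_t$ such that $\phi_t^*\hF_t$ agrees with $\hF$ to infinite order along $Y$. In particular $\phi_0$ maps the leaves in $Y$ to leaves of $\hF$. These have infinite fundamental group, so $\phi_0(Y)=Y$, and $\phi_0^{-1}$ preserves $\hF$ to infinite order along $Y$. The isotopy $\phi_t\phi_0^{-1}$ has the required properties.
\end{proof}

It remains to remove a flat perturbation. This reduces to the Hausdorff case.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By Proposition \ref{prop:example} we only need to prove (ii). By Proposition \ref{prop:flat} we may assume that $\hF_t$ agrees with $\hF$ to infinite order along $Y$. Let
$$M'=\Gamma\backslash G\times\Sigma\times\Ss^3\times\R/2\pi\Z,$$
with coordinates $(x,\sigma,\vartheta,\theta)$. Let $\F'$ be the fibration of $M'$ whose leaves are the sets $xK_\vartheta\times\Sigma\times\vartheta\times\theta$. Write the points of $\Ss^4$ as $(\vartheta\sin\theta,\cos\theta)$, and define
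$$\Psi:\hM\setminus Y\to\{0<\theta<\pi\}\subset M',\qquad \Psi(x,\sigma,\vartheta,\theta)=(x\,g(u),\sigma,\vartheta,\theta).$$
This is a $\Phi$-equivariant diffeomorphism, and by \eqref{eq:conj} it takes $\hF$ to $\F'$.

Since $v(u)$ is nilpotent, the differentials of $\Psi$ and $\Psi^{-1}$, written in left-invariant frames and the coordinates $u$, are polynomials in $u$ and $1/D$. Polar coordinates only introduce further powers of $1/|u|$. Therefore $\Psi$ identifies the vector fields vanishing to infinite order along $Y$ with those vanishing to infinite order at $\theta=0,\pi$.

The foliation $\hF_t$ is spanned, outside $Y$, by flat perturbations of the $w_\alpha/D$ and of a frame of $T\Sigma$. So $\Psi(\hF_t)$ extends to a smooth invariant deformation of $\F'$ which is constant on $\{\pi\le\theta\le2\pi\}$. The foliation induced by $\F'$ on $M'/\Phi$ is compact Hausdorff, and its leaves have finite fundamental group. By Proposition \ref{prop:relative}, the extended deformation is trivialized by an equivariant isotopy equal to the identity on $\{\pi\le\theta\le2\pi\}$.

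The time-dependent vector field generating this isotopy vanishes to infinite order at $\theta=0,\pi$. Its pull-back by $\Psi$ therefore extends by zero to a smooth invariant vector field on $\hM$. The flow of this field takes $\hF$ to $\hF_t$ outside $Y$, hence everywhere by continuity. It descends to an isotopy of $M$ that trivializes the given deformation of $\F$.
\end{proof}

\end{document}
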